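\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,parskip}
\DeclareSymbolFont{symbolsC}{U}{txsyc}{m}{n}
\DeclareMathSymbol{\tto}{\mathrel}{symbolsC}{74}
\renewcommand{\phi}{\varphi}
\renewcommand{\iff}{\leftrightarrow}
\newcommand{\iam}{\mathsf{iA}^-}
\newcommand{\ia}{\mathsf{iA}}
\newcommand{\GLb}{\mathsf{iGL}_\Box^-}
\newcommand{\GLa}{\mathsf{iGL}_{\mathsf a}^-}
\newcommand{\GLP}{\mathsf{iGLP}^-}
\newcommand{\GLW}{\mathsf{iGLW}^-}
\newcommand{\GLWo}{\mathsf{iGLW}^{\circ-}}
\newcommand{\JS}{\mathsf{JS}}
\newcommand{\JV}{\mathsf{JV}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Wd}{\mathsf{W}^{\boxdot}}
\newcommand{\Wo}{\mathsf{W}^{\circ}}
\newcommand{\Lb}{\mathsf{L}_\Box}
\newcommand{\Di}{\mathsf{Di}}
\newcommand{\EM}{\mathsf{EM}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
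\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Open Question}

\title{Explicit Fixpoints for the Lewis Arrow:\\ One Axiom, Finite Models and No Weakest Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Litak and Visser compared two constructions of explicit fixpoints for the intuitionistic Lewis arrow $\tto$. They axiomatized the logic of the de Jongh--Visser construction and left the de Jongh--Sambin case open. We show that the latter logic is axiomatized by the single principle $((\phi\wedge\boxdot(\phi\tto\psi))\tto\psi)\to(\phi\tto\psi)$, has the finite model property and is decidable. The same method proves Kripke completeness of $\ia\oplus\W$. We then turn to arbitrary constructions over the transitivity axiom. Each has a finitely axiomatizable logic, and any two have a common generalization. The logics with explicit fixpoints form a filter without minimal elements, whose intersection is the L\"ob logic of $\Box$. Membership in this filter is undecidable, and the logic of Litak and Visser's candidate principle $\Wo$ is not a member.
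\end{abstract}

\tableofcontents

\section{Introduction}

In \emph{provability logic}, self-reference can be eliminated. If $p$ occurs in $\phi$ only under $\Box$, the equation $p\iff\phi(p)$ has an explicit solution in the G\"odel--L\"ob logic $\mathsf{GL}$. This is the theorem of de Jongh and Sambin \cite{Sam76,Smo85}. L\"ob's argument supplies a converse: any extension of $\mathsf{K4}$ that solves all these equations contains $\mathsf{GL}$. One axiom therefore describes both the logics in which the standard construction works and the logics in which fixpoints exist at all.

For a binary modality, these two descriptions come apart. The constructive \emph{Lewis arrow} $\tto$ arises from preservativity over Heyting Arithmetic, and classically it is contraposed interpretability \cite{IJZ05,LV18}. There are two traditional candidates for a fixpoint of $\psi(p)\tto\chi(p)$:
\[
\psi(\top)\tto\chi(\top)\qquad\text{and}\qquad \psi(\Box\chi(\top))\tto\chi(\top).
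\]
The first follows de Jongh and Sambin, and the second is due to de Jongh and Visser \cite{dJV91}. Litak and Visser \cite{LV24} studied the schemes $\JS$ and $\JV$ asserting that these candidates are fixpoints. Over their base system $\iam$, they axiomatized $\JV$ by $(\Box\phi\to\phi)\tto\phi$, showed the two schemes to be incomparable, and axiomatized their join by the principle $\W$. For $\JS$ itself they obtained upper and lower bounds, the best lower bound being a principle called $\Wo$.

Later work has explored neighbouring systems. Iwata, Kurahashi and Okawa \cite{IKO24} determined which of twelve classical sublogics of the interpretability logic $\mathsf{IL}$ have explicit fixpoints. In particular, the conservativity logic $\mathsf{CL}$ does not. Okawa found a descending chain of classical logics with explicit fixpoints whose intersection lacks them (see \cite[\S2]{IKO22}). Visser and Litak \cite{VL24} treated fixpoints in the presence of $\phi\to\Box\phi$. De Groot and Litak \cite{dGL26} gave relational semantics for $\iam$ and proved the finite model property for it and several extensions. What, then, is the logic of $\JS$, and is there any logic that plays for $\tto$ the full role of $\mathsf{GL}$?

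\subsection{Our Contributions}

We answer the four purely modal open questions of \cite{LV24}. We know of no earlier solutions.

\begin{enumerate}
\item \emph{Does $\iam\oplus\JS$ have a finite axiomatization?} \cite[\S7]{LV24}. It is axiomatized by one principle $\Wd$ (Theorem~\ref{th:js}). Moreover, it has the finite model property and is decidable (Theorem~\ref{th:fmp}).
\item \emph{Is $\ia\oplus\W$ Kripke complete?} \cite[\S3.2]{LV24}. It is complete for finite frames, and so is $\ia\oplus\JS$ (Corollary~\ref{cor:kripke}).
\item \emph{Does $\Wo$ yield $\JS$, or any explicit fixpoint theorem?} \cite[\S9]{LV24}. It yields neither, even classically (Theorem~\ref{th:nofix}).
\item \emph{Is there a logic with explicit fixpoints above $\GLb$ and below both $\GLa$ and $\GLP$?} \cite[\S8]{LV24}. There is a finitely axiomatized one, whose construction generalizes both $\JS$ and $\JV$ (Corollary~\ref{cor:meet}).
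\end{enumerate}

Behind these questions lies the general problem of which axioms ensure explicit fixpoints. We show that every uniform construction can be axiomatized by one formula (Theorem~\ref{th:calc}). However, there is no weakest construction and no minimal logic with explicit fixpoints (Theorem~\ref{th:filter}), and no algorithm recognizes the axioms that suffice (Theorem~\ref{th:undec}).

\section{Basics}

We follow the notation of \cite{LV24}. The language is that of intuitionistic propositional logic $\mathsf{IPC}$ with a binary connective $\tto$. Put $\Box\phi:=\top\tto\phi$ and $\boxdot\phi:=\phi\wedge\Box\phi$. The system $\iam$, also known as $\mathsf{HLC}^\flat$, adds to $\mathsf{IPC}$:
\begin{description}
\item[$\mathsf{Tr}$] $((\phi\tto\psi)\wedge(\psi\tto\chi))\to(\phi\tto\chi)$
\item[$\mathsf{K_a}$] $((\phi\tto\psi)\wedge(\phi\tto\chi))\to(\phi\tto(\psi\wedge\chi))$
\item[$\mathsf{N_a}$] from $\vdash\phi\to\psi$ infer $\vdash\phi\tto\psi$.
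\end{description}
A \emph{logic} is an extension of $\iam$ closed under modus ponens, $\mathsf{N_a}$ and substitution. By $\Lambda\oplus X$ we mean the least logic containing $\Lambda$ and $X$.

In $\iam$ the box is normal, and $\tto$ is antitone on the left and monotone on the right. Hence provable equivalents are interchangeable. We also use these immediate consequences of the axioms:
\begin{description}
\item[(A1)] $\Box(\phi\to\psi)\to(\phi\tto\psi)$.
\item[(A2)] $(\phi\tto\psi)\to((\phi\wedge\chi)\tto(\psi\wedge\chi))$.
\item[(A3)] $\Box\chi$ implies that $\phi\tto\psi$, $(\phi\wedge\chi)\tto\psi$ and $(\phi\wedge\chi)\tto(\psi\wedge\chi)$ are equivalent.
\end{description}
The following additional principles will occur.
\[
\begin{array}{ll@{\qquad}ll}
4_\Box & \Box\phi\to\Box\Box\phi & \Di & ((\phi\tto\chi)\wedge(\psi\tto\chi))\to((\phi\vee\psi)\tto\chi)\\
\Lb & \Box(\Box\phi\to\phi)\to\Box\phi & \mathsf P & (\phi\tto\psi)\to\Box(\phi\tto\psi)\\
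\mathsf{L_a} & (\Box\phi\to\phi)\tto\phi & \W & ((\phi\wedge\Box\psi)\tto\psi)\to(\phi\tto\psi)\\
\EM & \phi\vee\neg\phi & \Wo & ((\phi\wedge(\phi\tto\psi))\tto\psi)\to(\phi\tto\psi)
\end{array}
\]
The logics $\ia$, $\GLb$, $\GLa$, $\GLW$ and $\GLWo$ extend $\iam$ by $\Di$, $\Lb$, $\mathsf{L_a}$, $\W$ and $\Wo$, respectively. Finally, $\GLP:=\GLb\oplus\mathsf P$.

We fix a variable $p$ and write $\phi\psi$ for $\phi[p:=\psi]$. A formula is \emph{modalized} if $p$ occurs in it only in the scope of $\tto$. The two fixpoint schemes are:
\begin{description}
\item[$\JS$] $\theta\iff(\psi\tto\chi)\theta$, where $\theta:=\psi\top\tto\chi\top$.
\item[$\JV$] $\theta\iff(\psi\tto\chi)\theta$, where $\theta:=\psi\Box\chi\top\tto\chi\top$.
\end{description}

\begin{theorem}[{\cite[\S\S2, 6--8]{LV24}}]\label{th:known}\leavevmode
\begin{enumerate}[a.]
\item $\iam\oplus4_\Box$ proves $\mathsf{Sub1}$: $\boxdot(\alpha\iff\beta)\to(\phi\alpha\iff\phi\beta)$. For modalized $\phi$ it proves $\mathsf{Sub2}$: $\Box(\alpha\iff\beta)\to(\phi\alpha\iff\phi\beta)$.
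\item $\GLb$ proves $4_\Box$. For modalized $\phi$ it proves uniqueness of fixpoints:
\[(\boxdot(\alpha\iff\phi\alpha)\wedge\boxdot(\beta\iff\phi\beta))\to(\alpha\iff\beta).\]
\item $\GLb\subseteq\GLa=\iam\oplus\JV$, $\ \GLW=\iam\oplus\JV\oplus\JS$, and $\GLP\vdash\JS$.
\end{enumerate}
\end{theorem}

A logic $\Lambda$ \emph{has explicit fixpoints} if for each modalized $\phi$ there is a formula $\theta$, in the variables of $\phi$ other than $p$, with $\Lambda\vdash\theta\iff\phi\theta$. The next lemma collects standard arguments (cf.\ \cite{Smo85,dJV91,Sac01}).

\begin{lemma}\label{lem:standard}\leavevmode
\begin{enumerate}[a.]
\item If all formulas $\psi\tto\chi$ have explicit fixpoints in $\Lambda$, then $\Lambda$ has explicit fixpoints.
\item If $\Lambda\vdash4_\Box$ and $\Lambda$ has explicit fixpoints, then $\Lambda\vdash\Lb$.
\item In $\GLb\oplus\Box^n\bot$, the iterate $\phi^n\top$ is a fixpoint of any modalized $\phi$.
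\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $\phi=\beta(\gamma_1,\dots,\gamma_n)$, where $\beta$ is $p$-free and each $\gamma_i$ has principal connective $\tto$. We use induction on $n$, the case $n=0$ being trivial. Let $\delta(q)$ be a fixpoint of $\beta(\gamma_1,\dots,\gamma_{n-1},q)$, with $q$ fresh. Let $\varepsilon$ be a fixpoint of $\gamma_n[p:=\delta(q)]$ with respect to $q$. Then $\delta(\varepsilon)$ is a fixpoint of $\phi$.

(b) Take $\theta$ with $\vdash\theta\iff\Box(\theta\to q)$. By $4_\Box$ we have $\vdash\theta\to\Box\theta$, so $\vdash\theta\to\Box q$. Hence $\Box(\Box q\to q)$ implies $\Box(\theta\to q)$, then $\theta$, and then $\Box q$.

(c) Induction on $k$, using necessitation and $\mathsf{Sub2}$, gives $\vdash\Box^k\bot\to(\phi^k\top\iff\phi^{k+1}\top)$.
\end{proof}

\section{Semantics}

\subsection{Algebraic Semantics}

An \emph{arrow} on a Heyting algebra $A$ is a binary operation satisfying
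\[
(a\tto b)\wedge(a\tto c)=a\tto(b\wedge c),\qquad (a\tto b)\wedge(b\tto c)\le a\tto c,\qquad a\tto a=\top.
\]
The pair $(A,\tto)$ is a \emph{$\tto$-algebra}. By the Lindenbaum--Tarski construction, each logic is complete for the $\tto$-algebras that validate it \cite[\S3.1]{LV24}. A logic has the \emph{finite model property} if the finite ones suffice.

The \emph{strict reduct} of a $\tto$-algebra keeps $\wedge,\vee,\bot,\top,\tto$ and omits $\to$. We often prove $a\le b$ by showing that every prime filter containing $a$ contains $b$.

\subsection{Kripke Semantics}

A \emph{frame} is a poset $(U,\preceq)$ with a relation $\sqsubset$ such that $x\preceq y\sqsubset z$ implies $x\sqsubset z$. Its upsets form a $\tto$-algebra validating $\Di$, where
\[
a\tto b:=\{x\mid\text{there is no }y\in a\setminus b\text{ with }x\sqsubset y\}.
\]
We need the finite case of the representation theorem of Celani and Jansana \cite{CJ05}.

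\begin{lemma}\label{lem:dual}
Every finite $\tto$-algebra validating $\Di$ is isomorphic to the algebra of upsets of a finite frame.
\end{lemma}

\begin{proof}
Order the prime filters by inclusion. Put $x\sqsubset y$ if $d\tto e\in x$ and $d\in y$ always imply $e\in y$. This is a frame, and $a\mapsto\{x\mid a\in x\}$ is an isomorphism of Heyting algebras. It remains to find, when $a\tto b\notin x$, some $y\sqsupset x$ containing $a$ but not $b$.

Choose a minimal $c\le a$ with $c\tto b\notin x$. Then $c\not\le b$, and $c$ is join-irreducible by $\Di$. So $y:={\uparrow}c$ is prime. If $d\tto e\in x$ and $c\le d$, then $c\tto(c\wedge e)\in x$, whence $(c\wedge e)\tto b\notin x$. Minimality gives $c\le e$. Thus $x\sqsubset y$.
\end{proof}

\section{$\Wd$ Meets $\JS$}

Our axiom differs from $\Wo$ by one occurrence of $\boxdot$.
\begin{description}
\item[$\Wd$] $((\phi\wedge\boxdot(\phi\tto\psi))\tto\psi)\to(\phi\tto\psi)$.
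\end{description}

\begin{lemma}\label{lem:loeb}
$\iam\oplus\Wd\vdash\Wo$ and $\iam\oplus\Wo\vdash\Lb$.
\end{lemma}

\begin{proof}
The first claim holds by antitonicity. For the second, which is noted in \cite{LV24}, $\Box(\Box\psi\to\psi)$ implies $\Box\psi\tto\psi$ by (A1). This implies $\Box\psi$ by $\Wo$ with $\phi:=\top$.
\end{proof}

\begin{theorem}\label{th:js}
$\iam\oplus\JS=\iam\oplus\Wd$.
\end{theorem}

\begin{proof}
Apply $\JS$ to $(q\wedge\boxdot p)\tto r$. The proposed fixpoint is equivalent to $q\tto r$, and the right-to-left half of the fixpoint equation is $\Wd$.

Conversely, we reason in $\iam\oplus\Wd$, where $\mathsf{Sub1}$ is available by Lemma~\ref{lem:loeb}. Let $\theta:=\psi\top\tto\chi\top$ and $\eta:=\psi\theta\tto\chi\theta$. We must derive $\theta\iff\eta$. By $\mathsf{Sub1}$,
\begin{equation}\label{eq:sub}
\vdash\boxdot\theta\to((\psi\theta\iff\psi\top)\wedge(\chi\theta\iff\chi\top)).
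\end{equation}
Using (A2), \eqref{eq:sub} and $\Wd$ in turn, we get
\begin{align*}
\eta&\to((\psi\theta\wedge\boxdot\theta)\tto(\chi\theta\wedge\boxdot\theta))\\
&\to((\psi\top\wedge\boxdot\theta)\tto\chi\top)\\
&\to\theta.
\end{align*}
Consequently $\vdash\boxdot\eta\to\boxdot\theta$, so \eqref{eq:sub} also holds with antecedent $\boxdot\eta$. The same three steps now give
\begin{align*}
\theta&\to((\psi\top\wedge\boxdot\eta)\tto(\chi\top\wedge\boxdot\eta))\\
&\to((\psi\theta\wedge\boxdot\eta)\tto\chi\theta)\\
&\to\eta.\qedhere
\end{align*}
\end{proof}

If we accept a longer axiom, every construction of this kind can be axiomatized.

\begin{definition}
A \emph{calculation} is an expression $t$ built from $\top$ and $\bot$ using the connectives and two unary function symbols $F$ and $G$. Reading $F(u)$ as $\psi u$ and $G(u)$ as $\chi u$ turns $t$ into a $p$-free formula $t[\psi,\chi]$. Let $e_t$ be the expression $t\iff(F(t)\tto G(t))$. The \emph{logic of $t$} is
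\[
\Lambda_t:=\iam\oplus4_\Box\oplus\{e_t[\psi,\chi]\mid\psi,\chi\text{ formulas}\}.
\]
\end{definition}

By Lemma~\ref{lem:standard}, $\Lambda_t$ has explicit fixpoints and extends $\GLb$. The calculations $t_{\JS}:=F(\top)\tto G(\top)$ and $t_{\JV}:=F(\Box G(\top))\tto G(\top)$ have logics $\iam\oplus\JS$ and $\GLa$. The next proof borrows the idea of interpolating compatible functions by polynomials (cf.\ \cite{CC01}).

\begin{theorem}\label{th:calc}
For every calculation $t$, a single formula, computable from $t$, axiomatizes $\Lambda_t$ over $\iam\oplus4_\Box$.
\end{theorem}

\begin{proof}
Let $u_1,\dots,u_n$ be all the subexpressions of $e_t$, including $e_t$. With fresh variables $x_i,y_i,z_i$, put
\[
\psi^*:=\bigwedge_i(\boxdot(p\iff x_i)\to y_i),\qquad\chi^*:=\bigwedge_i(\boxdot(p\iff x_i)\to z_i).
\]
We claim that $e_t[\psi^*,\chi^*]$ suffices. Given $\psi$ and $\chi$, let $\nu_i:=u_i[\psi,\chi]$. Let $\psi',\chi'$ result from $\psi^*,\chi^*$ by substituting $\nu_i$, $\psi\nu_i$, $\chi\nu_i$ for $x_i$, $y_i$, $z_i$. The substituted formulas are $p$-free, so $e_t[\psi',\chi']$ is a substitution instance of $e_t[\psi^*,\chi^*]$.

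By $\mathsf{Sub1}$, $\psi\nu_j$ implies every conjunct of $\psi'\nu_j$, and it is equivalent to the $j$-th conjunct. So $\vdash\psi'\nu_j\iff\psi\nu_j$, and likewise $\vdash\chi'\nu_j\iff\chi\nu_j$. Induction on $u_j$ now gives $\vdash u_j[\psi',\chi']\iff\nu_j$. In particular, $e_t[\psi',\chi']$ is equivalent to $e_t[\psi,\chi]$.
\end{proof}

\section{The Finite Model Property}

We obtain finite countermodels in two steps. First we change the arrow of a refuting algebra so that some $\Box^n\bot$ becomes valid. Then we pass to a finite subalgebra of the strict reduct.

\subsection{Bounding the Height}

In the usual completeness proof for $\mathsf{GL}$, one keeps only those successors that satisfy strictly more boxed formulas from a fixed finite set. The following lemma is an algebraic version of this device for $\tto$.

\begin{lemma}\label{lem:trunc}
Let $(A,\tto)$ validate $\Wd$, and let $a_1,b_1,\dots,a_n,b_n\in A$. There is an arrow $\tto'$ on $A$, with derived operations $\Box'$ and $\boxdot'$, such that:
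\begin{enumerate}[a.]
\item $a\tto b\le a\tto'b$ for all $a,b$, and $a_i\tto b_i=a_i\tto'b_i$ for all $i$;
\item $(\Box')^{n+1}\bot=\top$;
\item $\tto'$ validates $\Wd$, and also each of $\Di$, $\W$, $\mathsf P$ that $\tto$ validates.
\end{enumerate}
\end{lemma}

\begin{proof}
For $I\subseteq\{1,\dots,n\}$ put
\[
r_i:=\boxdot(a_i\tto b_i),\qquad r_I:=\bigwedge_{i\in I}r_i,\qquad s_I:=\bigvee_{i\notin I}r_i.
\]
By $4_\Box$ we have $r_I\le\Box r_I$. Define
\[
a\tto'b:=\bigvee_I\bigl(r_I\wedge((a\wedge s_I)\tto b)\bigr).
\]
For a prime filter $x$, let $I(x):=\{i\mid r_i\in x\}$. We have $r_I\in x$ exactly when $I\subseteq I(x)$, and in that case $s_{I(x)}\le s_I$. Therefore
\begin{equation}\label{eq:local}
a\tto'b\in x\quad\text{if and only if}\quad(a\wedge s_{I(x)})\tto b\in x.
\end{equation}
For fixed $s$, the operation $(a,b)\mapsto(a\wedge s)\tto b$ is an arrow, its transitivity following from (A2). It validates $\Di$ if $\tto$ does. These laws contain no nested arrows, so \eqref{eq:local} transfers them to $\tto'$.

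(a) The inequality follows from \eqref{eq:local} and antitonicity. Suppose $a_i\tto'b_i\in x$. If $i\in I(x)$, then $a_i\tto b_i\in x$ at once. Otherwise $r_i\le s_{I(x)}$, so $(a_i\wedge r_i)\tto b_i\in x$, and $\Wd$ gives $a_i\tto b_i\in x$.

(b) We show $r_I\le(\Box')^{n+1-|I|}\bot$ by downward induction on $|I|$. Let $h:=(\Box')^{n-|I|}\bot$. Then
\[
r_I\wedge s_I=\bigvee_{i\notin I}r_{I\cup\{i\}}\le h,
\]
by the induction hypothesis or because the join is empty. Hence $r_I\le\Box r_I\le\Box(s_I\to h)\le s_I\tto h$. By the definition of $\tto'$, we get $r_I\le\Box'h$. The case $I=\emptyset$ is our claim.

(c) Fix $a$, $b$ and a prime filter $x$. Put $I:=I(x)$, $e:=a\tto'b$ and $g:=(a\wedge s_I)\tto b$. Then $\Box r_I\in x$, and $e\in x$ if and only if $g\in x$. Since $r_I\wedge g\le e$, we also have
\[
r_I\wedge\boxdot g=\boxdot(r_I\wedge g)\le\boxdot e\le\boxdot'e.
\]
For $\Wd$, suppose $(a\wedge\boxdot'e)\tto'b\in x$. By \eqref{eq:local} and the last display, $(a\wedge s_I\wedge r_I\wedge\boxdot g)\tto b\in x$. By (A3) we may drop $r_I$. Now $\Wd$ for $\tto$ gives $g\in x$.

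For $\W$, suppose $(a\wedge\Box'b)\tto'b\in x$. As $\Box b\le\Box'b$, we get $(a\wedge s_I\wedge\Box b)\tto b\in x$. Then $\W$ for $\tto$ gives $g\in x$.

For $\mathsf P$, suppose $e\in x$. Then $\Box g\in x$ by $\mathsf P$ for $\tto$. So $x$ contains $\Box(r_I\wedge g)$, which lies below $\Box'e$.
\end{proof}

\subsection{Finite Algebras}

\begin{lemma}\label{lem:locfin}
Suppose $\Box^n\bot=\top$ in $(A,\tto)$. Then every finitely generated subalgebra $B$ of the strict reduct is finite. If $A$ is Boolean, the same holds with complement added to the operations.
\end{lemma}

\begin{proof}
Put $h_k:=\Box^k\bot$ and $B_k:=\{b\wedge h_k\mid b\in B\}$. Thus $B_0=\{\bot\}$ and $B_n=B$. Suppose $B_k$ is finite. By (A3),
\[
h_{k+1}\wedge(a\tto b)=h_{k+1}\wedge((a\wedge h_k)\tto(b\wedge h_k)),
\]
so the left side takes finitely many values for $a,b\in B$. As a bounded lattice, or as a Boolean algebra in the second case, $B$ is generated by the original generators together with the elements $a\tto b$. The map $b\mapsto b\wedge h_{k+1}$ is a homomorphism of that structure into the interval $[\bot,h_{k+1}]$. Its image $B_{k+1}$ is thus a finitely generated distributive lattice or Boolean algebra, and so is finite.
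\end{proof}

\begin{theorem}\label{th:fmp}
For every $S\subseteq\{\Di,\W,\mathsf P,\EM\}$, the logic $\iam\oplus\JS\oplus S$ has the finite model property and is decidable. This covers $\iam\oplus\JS$, $\GLW$ and $\GLP$, with or without $\Di$.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:js} we may replace $\JS$ with $\Wd$. Let $\phi$ be refuted by a valuation in an algebra $(A,\tto)$ for the logic. Apply Lemma~\ref{lem:trunc} to the pairs of values of $\psi$ and $\chi$, for all subformulas $\psi\tto\chi$ of $\phi$. The algebra $(A,\tto')$ validates the logic, and all subformulas of $\phi$ keep their values in it.

Let $B$ be generated by these values in the strict reduct of $(A,\tto')$, with complement added if $\EM\in S$. By Lemma~\ref{lem:locfin}, $B$ is finite. Following McKinsey and Tarski \cite{MT46}, make $B$ a Heyting algebra by setting
\[
a\to_Bb:=\bigvee\{c\in B\mid c\wedge a\le b\}.
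\]
This equals $a\to b$ whenever $a\to b\in B$. So the subformulas of $\phi$ again keep their values, and $B$ refutes $\phi$.

The arrow laws and the principles $\Wd$, $\Di$, $\W$ and $\mathsf P$ amount to inequalities between $\to$-free terms, so $B$ inherits those that hold in $(A,\tto')$. If $\EM\in S$, then $B$ is Boolean. Thus $B$ validates the logic. Since the logic is finitely axiomatized, we can decide it by searching in parallel for a proof and a finite countermodel.
\end{proof}

\begin{remark}
The choices $S=\{\W,\EM\}$ and $S=\{\W,\mathsf P,\EM\}$ give the contraposed forms of $\mathsf{ILW}$ and $\mathsf{ILP}$. For these classical logics the result is due to de Jongh and Veltman \cite{dJVe90,dJVe99}.
\end{remark}

\subsection{The Logic $\GLb$}

Lemma~\ref{lem:trunc} does not apply directly to $\GLb$. We can still apply it to the box and then rebuild the arrow. The result will be used in \S\ref{sec:below}.

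\begin{theorem}\label{th:height}
$\GLb=\bigcap_n(\GLb\oplus\Box^n\bot)$.
\end{theorem}

\begin{proof}
Let $(A,\tto)$ validate $\Lb$ and refute $\phi$. Let $D$ be the finite bounded sublattice generated by the values of the subformulas of $\phi$.

The operation $(a,b)\mapsto\Box(a\to b)$ is an arrow with box $\Box$. It validates $\Wd$: for $e:=\Box(a\to b)$ we have $\boxdot e=e$ by $4_\Box$, and $\Box((a\wedge e)\to b)\le e$ by $\Lb$. Apply Lemma~\ref{lem:trunc} to this arrow and the pairs $(\top,c\to d)$ with $c,d\in D$. Call the resulting box $\blacksquare$. It preserves finite meets and satisfies $\Lb$. Moreover, $\blacksquare^n\bot=\top$ for some $n$, and $\blacksquare(c\to d)=\Box(c\to d)$ for $c,d\in D$. Define
\begin{align*}
w_c&:=\bigvee\{c\tto d\mid d\in D,\ c\not\le d\}\qquad(c\in D),\\
a\tto^*b&:=\bigwedge_{c\in D}\bigl(\blacksquare(c\to a)\to(w_c\vee\blacksquare(c\to b))\bigr).
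\end{align*}
Each conjunct defines an arrow, because $a\mapsto\blacksquare(c\to a)$ preserves meets. Hence $\tto^*$ is an arrow. It suffices to show that $\tto^*$ agrees with $\tto$ on $D$ and has box $\blacksquare$. For then $(A,\tto^*)$ validates $\GLb\oplus\Box^n\bot$ and refutes $\phi$.

For $a\in D$ and a prime filter $x$, let $a_x:=\bigwedge\{d\in D\mid a\tto d\in x\}$. Then $a_x\le a$ and $a\tto a_x\in x$. If $a_x\tto d\in x$ with $d\in D$, then $a\tto d\in x$, so $a_x\le d$. Thus $w_{a_x}\notin x$. Looking at the conjunct for $c=a_x$, we find for all $b\in A$:
\begin{equation}\label{eq:star}
\text{if }a\tto^*b\in x,\text{ then }\blacksquare(a_x\to b)\in x.
\end{equation}

Let $a,b\in D$. If $a\tto^*b\in x$, then $a_x\tto b\in x$ by \eqref{eq:star} and (A1), so $a\tto b\in x$. Conversely, for each $c\in D$,
\[
(a\tto b)\wedge\blacksquare(c\to a)\le c\tto b\le w_c\vee\blacksquare(c\to b),
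\]
where the last step distinguishes the cases $c\not\le b$ and $c\le b$. Hence $a\tto b=a\tto^*b$.

Finally, let $b\in A$. Clearly $\blacksquare b\le\top\tto^*b$. If $\top\tto^*b\in x$, then $x$ contains $\blacksquare(\top_x\to b)$ by \eqref{eq:star}. It also contains $\blacksquare\top_x=\Box\top_x$, and therefore $\blacksquare b$.
\end{proof}

\section{Correspondence and Kripke Completeness}

A finite frame validates $\W$ exactly when it is \emph{supergathering}: if $x\sqsubset y\sqsubset z$, there is $u$ with $x\sqsubset u$ and $y\prec u\preceq z$ \cite{Zho03,IJZ05}. There is a similar condition for $\JS$. Write $\sqsubset^+$ for the transitive closure of $\sqsubset$.

\begin{theorem}\label{th:corr}
A finite frame validates $\JS$ if and only if $\sqsubset$ is acyclic and
\begin{description}
\item[(J)] if $x\sqsubset y\sqsubset^+z$, then $x\sqsubset z$ or there is $u$ with $x\sqsubset u$ and $y\prec u\preceq z$.
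\end{description}
\end{theorem}

\begin{proof}
We work with $\Wd$. Given upsets $a,b$, a \emph{witness for $x$} is a point $y\in a\setminus b$ with $x\sqsubset y$. Validity of $\Wd$ means that any point with a witness has one in $\boxdot(a\tto b)$.

Assume the two conditions. The relation ${\prec}\cup{\sqsubset}$ is acyclic, since a $\prec$-step followed by a $\sqsubset$-step is a $\sqsubset$-step. Choose a witness $y$ for $x$ that is maximal in the transitive closure of this relation. If $y\notin\boxdot(a\tto b)$, then $y\sqsubset^+z$ for some $z\in a\setminus b$. By (J), either $z$ or some $u\succ y$ is a witness for $x$. This contradicts maximality.

Conversely, assume $\Wd$, and hence $\Lb$ and $4_\Box$. If $C$ were a $\sqsubset$-cycle, the complement $a$ of ${\downarrow}C$ would satisfy $\Box a\subseteq a$. By $\Lb$ it would be the whole frame, which is absurd.

Now let $x\sqsubset y\sqsubset^+z$. Put $a:={\uparrow}y\cup{\uparrow}z$, and let $b$ be the complement of ${\downarrow}y\cup{\downarrow}z$. Since $y$ is a witness for $x$, there is a witness $u\in\boxdot(a\tto b)$. The latter set is closed under $\sqsubset$ by $4_\Box$, and $z\in a\setminus b$, so $u\ne y$. We cannot have $z\preceq u\preceq y$, as this gives $z\sqsubset^+z$. The remaining cases are $u=z$ and $y\prec u\preceq z$.
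\end{proof}

Combining this with Theorem~\ref{th:fmp} and Lemma~\ref{lem:dual}, we obtain:

\begin{corollary}\label{cor:kripke}
$\ia\oplus\W$ is sound and complete for finite supergathering frames. $\ia\oplus\JS$ is sound and complete for finite acyclic frames satisfying \textup{(J)}.
\end{corollary}

\begin{corollary}
$\ia\oplus\Wo\nvdash\JS$.
\end{corollary}

\begin{proof}
Take five points $x,y,v,u,z$, ordered only by $v\prec u\prec z$, with
\[
x\sqsubset y,v,u,\qquad y\sqsubset v,u,\qquad v\sqsubset z.
\]
Condition (J) fails for $x,y,z$. Validity of $\Wo$ means that any point with a witness has a witness that itself has none. This is clear for $u$, $z$ and $v$. If $v$ is a witness for $x$ or $y$ and has the witness $z$, we can use $u$ instead. If $y$ is a witness for $x$ and has a witness, the latter is $v$ or $u$, and is a witness for $x$ too. This returns us to the cases already treated.
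\end{proof}

\section{The Principle $\Wo$: A Missing Fixpoint}

We now show that no construction at all provides $\GLWo$ with explicit fixpoints. In our countermodel, definable elements eventually have period $2$, while a certain fixpoint would need period $4$. The idea is familiar from the inability of temporal logic to count \cite{Wol83}. The clause for $\tto$ is a weighted variant of those of Veltman semantics \cite{dJVe90} and of \cite{dGL26}.

Fix a Heyting algebra $H$, elements $h_0,\dots,h_{m-1}\in H$ with $m\ge0$, an element $f\ne\top$, and a prime filter $Q$ with $f\notin Q$. The reader may first think of $H=\{\bot,\top\}$ and $m=0$. The general case is needed for undecidability.

Let $U:=\{k_0,k_1\}\cup\mathbb N$, where $k_0,k_1$ are two new points called \emph{keys}. To each $n\in\mathbb N$ we assign finitely many subsets of $U$, the \emph{tests at $n$}, each with a weight in $H$:
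\[
\begin{array}{llll}
&\text{test}&\text{range}&\text{weight}\\\hline
\text{(T1)}&\{k_0\},\ \{k_1\}&&\bot\\
\text{(T2)}&\{l,k_0\},\ \{l,k_1\}&l<\min(m,n)&\bot\\
\text{(T3)}&\{l\}&l<m\le n&h_l\\
\text{(T4)}&N_{l,n}:=\{l\}\cup\{k_{j\bmod2}\mid l\le j<n\}&m\le l<n&f
\end{array}
\]
There are no tests at the keys. For $a\in H^U$, let $|a|:=\{w\mid a(w)\in Q\}$. A test $N$ \emph{refutes} $(a,b)$ if $N\subseteq|a|$ and $N\not\subseteq|b|$. Define $(a\tto b)(w)$ as the meet of the weights of the tests at $w$ that refute $(a,b)$, the empty meet being $\top$.

Let $\mathfrak A$ consist of those $a\in H^U$ with $a(n+2)=a(n)$ for all large $n$. The Heyting operations are pointwise.

\begin{lemma}\label{lem:alg}
$\mathfrak A$ is a $\tto$-algebra validating $\Wo$.
\end{lemma}

\begin{proof}
A test refutes $(a,b\wedge c)$ exactly when it refutes $(a,b)$ or $(a,c)$. A test refuting $(a,c)$ refutes $(a,b)$ or $(b,c)$. No test refutes $(a,a)$. So $\tto$ is an arrow on $H^U$.

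Let $a,b\in\mathfrak A$ and $n>m$. The tests (T1)--(T3) do not depend on $n$. For $m\le l\le n-2$ we have $N_{l,n}=\{l,k_0,k_1\}$, so the existence of a refuting test of this form is monotone in $n$, and hence eventually constant. The only other test is $\{n-1,k_{(n-1)\bmod2}\}$. For large $n$, whether it refutes $(a,b)$ depends only on the parity of $n$. Thus $a\tto b\in\mathfrak A$.

For $\Wo$, let $e:=a\tto b$, and let $N$ be a test at $n$ refuting $(a,b)$. We must find a test at $n$ that refutes $(a\wedge e,b)$ and whose weight is at most that of $N$. Both keys lie in $|e|$. So if a key lies in $|a|\setminus|b|$, a (T1) test will do.

Otherwise every test refuting $(a,b)$ contains exactly one number, and that number lies outside $|b|$. We use induction on the number $l\in N$. If $l\in|e|$, then $N$ itself will do. If not, some test $M$ at $l$ refutes $(a,b)$. Let $l'<l$ be its number. We choose a test $N'$ at $n$ as follows.
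\begin{itemize}
\item If $l'\ge m$, then $N=N_{l,n}$ and $M=N_{l',l}$. Take $N':=N_{l',n}$.
\item If $l'<m$, take the (T2) test $N':=\{l',k\}$ for a key $k\in N\cup M$. There is such a key: if $N$ has none, then $l<m$, so $M$ is of type (T2).
\end{itemize}
In both cases $l'\in N'\subseteq N\cup M$, so $N'$ refutes $(a,b)$. Its weight is at most that of $N$, and the induction hypothesis applies to it.
\end{proof}

Consider the variable-free formulas $\delta_j:=\Box^{j+1}\bot$ and $\gamma_l:=(\delta_{l+1}\wedge\neg\delta_l)\tto\bot$. We identify them with their values in $\mathfrak A$.

\begin{lemma}\label{lem:closed}
For $n>m$ we have $\delta_{m+1}(n)=f$ and $\gamma_l(n)=h_l$ for all $l<m$. At all other points, $\delta_{m+1}$ has value $\top$.
\end{lemma}

\begin{proof}
We claim that for $j\le m$ the element $\delta_j$ is $\top$ at the keys and at numbers below $j$, and $\bot$ elsewhere. For $j=0$ this follows from (T1). Assume it for some $j\le m$. Tests at $n\le j$ contain only keys and numbers below $j$, so $\delta_{j+1}(n)=\top$. For $n>j$ and $j<m$, the test $\{j,k_0\}$ gives $\delta_{j+1}(n)=\bot$. This proves the claim.

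For $n>m$, the tests at $n$ not contained in $|\delta_m|$ are exactly those of type (T4), so $\delta_{m+1}(n)=f$. Finally, $|\delta_{l+1}\wedge\neg\delta_l|=\{l\}$ for $l<m$, and the only test at $n$ contained in this set has weight $h_l$.
\end{proof}

\begin{lemma}\label{lem:nofix}
The formula $q\tto(\neg q\tto(p\to\delta_{m+1}))$ has no explicit fixpoint in any logic valid in $\mathfrak A$.
\end{lemma}

\begin{proof}
Write $\delta$ for $\delta_{m+1}$. Interpret $q$ as $\top$ at $k_0$ and at the even numbers, and as $\bot$ elsewhere. The value of an explicit fixpoint would be an element $c\in\mathfrak A$ with
\[
c=q\tto d,\qquad\text{where }d:=\neg q\tto(c\to\delta).
\]
We have $c\to\delta\ge\delta$ and $d\ge\Box\delta\ge\delta$. All tests (T1)--(T3) are contained in $|\delta|$, so only (T4) tests contribute to $c$ and $d$. In particular, $c$ and $d$ take only the values $f$ and $\top$.

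A test containing both keys lies neither in $|q|$ nor in $|\neg q|$. So for odd $n\ge m+3$, the only relevant test at $n$ is $\{n-1,k_0\}\subseteq|q|$, and the only relevant test at $n-1$ is $\{n-2,k_1\}\subseteq|\neg q|$. Therefore
\[
c(n)=f\ \Longleftrightarrow\ d(n-1)=f\ \Longleftrightarrow\ (c(n-2)\to f)\notin Q\ \Longleftrightarrow\ c(n-2)=\top.
\]
Thus $c(n)\ne c(n-2)$ for all large odd $n$, contradicting $c\in\mathfrak A$.
\end{proof}

Taking $H=\{\bot,\top\}$, $m=0$ and $f=\bot$, we obtain:

\begin{theorem}\label{th:nofix}
No logic contained in $\GLWo\oplus\EM$ has an explicit fixpoint for the formula $q\tto(\neg q\tto(p\to\Box\Box\bot))$.
\end{theorem}

This applies to $\GLWo$ and to its subsystem $\mathsf{iGL}_{\mathsf a}^{\circ-}$ from \cite[\S9]{LV24}. It strengthens the failure of explicit fixpoints for $\mathsf{CL}$ \cite{IKO24}, whose contraposed form is $\GLb\oplus\EM$.

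\section{Below $\JV$ and $\JS$}\label{sec:below}

Any two constructions can be merged, by following each one on the condition that it is correct. Uniqueness ensures that the two instructions never conflict.

\begin{lemma}\label{lem:glue}
Let $\phi$ be modalized. Given $\theta_1,\theta_2$, put $\varepsilon_i:=\boxdot(\theta_i\iff\phi\theta_i)$ and
\[
\theta:=(\varepsilon_1\to\theta_1)\wedge(\varepsilon_2\to\theta_2).
\]
Then $\GLb\vdash\varepsilon_i\to(\theta\iff\phi\theta)$ for $i=1,2$.
\end{lemma}

\begin{proof}
By uniqueness, $\vdash(\varepsilon_1\wedge\varepsilon_2)\to(\theta_1\iff\theta_2)$. Hence $\vdash\varepsilon_i\to(\theta\iff\theta_i)$. By $4_\Box$ we have $\vdash\varepsilon_i\to\Box\varepsilon_i$, so $\vdash\varepsilon_i\to\boxdot(\theta\iff\theta_i)$. By $\mathsf{Sub1}$, $\varepsilon_i$ thus implies that $\theta$, $\theta_i$, $\phi\theta_i$ and $\phi\theta$ are all equivalent.
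\end{proof}

For calculations $s$ and $t$, let $s*t$ be the calculation $(\boxdot e_s\to s)\wedge(\boxdot e_t\to t)$.

\begin{corollary}\label{cor:meet}
We have $\Lambda_{s*t}\subseteq\Lambda_s\cap\Lambda_t$. In particular, the logic of $t_{\JS}*t_{\JV}$ is finitely axiomatizable, has explicit fixpoints, extends $\GLb$, and is contained in $\GLa$, in $\iam\oplus\JS$ and in $\GLP$.
\end{corollary}

\begin{proof}
Combine Lemma~\ref{lem:glue} with Theorems~\ref{th:calc} and~\ref{th:known}(c).
\end{proof}

Let $\mathcal E$ be the class of logics that contain $4_\Box$ and have explicit fixpoints. Part (b) below is an intuitionistic counterpart of Okawa's result mentioned in the introduction.

\begin{theorem}\label{th:filter}\leavevmode
\begin{enumerate}[a.]
\item $\mathcal E$ is closed under extensions and binary intersections.
\item $\bigcap\mathcal E=\GLb$, and $\GLb\notin\mathcal E$.
\item $\mathcal E$ has no minimal element. Moreover, for every calculation $t$ there is a calculation $t'$ with $\Lambda_{t'}\subsetneq\Lambda_t$.
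\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:standard}(b), every member of $\mathcal E$ extends $\GLb$.

(a) Closure under extensions is clear. If $\theta_i$ is a fixpoint of $\phi$ in $\Lambda_i\in\mathcal E$ for $i=1,2$, then Lemma~\ref{lem:glue} supplies one formula that is a fixpoint in both.

(b) Each $\GLb\oplus\Box^n\bot$ belongs to $\mathcal E$ by Lemma~\ref{lem:standard}(c). Now apply Theorems~\ref{th:height} and~\ref{th:nofix}.

(c) Let $\Lambda\in\mathcal E$. By (b) and Theorem~\ref{th:height}, there is $n$ with $\Lambda\not\subseteq\GLb\oplus\Box^n\bot$. By (a), the intersection of these two logics is a strictly smaller member of $\mathcal E$. If $\Lambda=\Lambda_t$, take $t':=t*s_n$, where $s_0:=\top$ and $s_{k+1}:=F(s_k)\tto G(s_k)$. Lemma~\ref{lem:standard}(c) gives $\Lambda_{s_n}\subseteq\GLb\oplus\Box^n\bot$, so $\Lambda_{t'}\subsetneq\Lambda_t$ by Corollary~\ref{cor:meet}.
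\end{proof}

Without a least member, one might still hope for an effective criterion for membership in $\mathcal E$. We rule this out using Shehtman's theorem \cite{She78}: there is a $\tto$-free formula $\alpha$ such that the superintuitionistic logic $\mathsf{IPC}+\alpha$ is undecidable. Carrying a reduction by variable-free formulas follows Chagrov's method (see \cite{CZ97}).

\begin{theorem}\label{th:undec}
It is undecidable, given $\phi$, whether $\GLWo\oplus\phi$ has explicit fixpoints. Hence the same holds for $\iam\oplus4_\Box\oplus\phi$.
\end{theorem}

\begin{proof}
Given a $\tto$-free formula $\beta(x_0,\dots,x_{m-1})$, let
\[
\Lambda^\beta:=\GLWo\oplus\bigl(\alpha\wedge(\beta(\gamma_0,\dots,\gamma_{m-1})\to\delta_{m+1})\bigr).
\]
We show that $\Lambda^\beta$ has explicit fixpoints if and only if $\mathsf{IPC}+\alpha\vdash\beta$.

If $\mathsf{IPC}+\alpha\vdash\beta$, then $\Lambda^\beta$ proves $\delta_{m+1}=\Box^{m+2}\bot$. It has explicit fixpoints by Lemma~\ref{lem:standard}(c).

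Otherwise there are a Heyting algebra $H$ validating $\alpha$ and elements $h_0,\dots,h_{m-1}$ with $f:=\beta(h_0,\dots,h_{m-1})\ne\top$. Build $\mathfrak A$ from these data. It validates $\Wo$ by Lemma~\ref{lem:alg}. It validates $\alpha$ because its Heyting reduct is a subalgebra of a power of $H$. By Lemma~\ref{lem:closed}, both $\beta(\gamma_0,\dots,\gamma_{m-1})$ and $\delta_{m+1}$ have value $f$ at every $n>m$, and $\delta_{m+1}$ has value $\top$ elsewhere. So $\mathfrak A$ validates $\Lambda^\beta$, and Lemma~\ref{lem:nofix} applies.
\end{proof}

\section{Conclusions and Future Work}

For an individual construction, the analogy with $\mathsf{GL}$ holds: one axiom says exactly when it works. For the de Jongh--Sambin construction that axiom is $\Wd$, and its logic is decidable. For the bare existence of fixpoints the analogy fails, since there is neither a minimal sufficient logic nor an effective test of sufficiency.

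We have not addressed the arithmetical question of \cite[\S5]{LV24} about finite extensions of Heyting Arithmetic. Our finite model construction is also too wasteful to determine the complexity of the logics concerned. Finally, the algebra behind Theorem~\ref{th:nofix} does not validate $\Di$, which leaves the following undecided.

\begin{question}
Does $\ia\oplus\Wo$ have explicit fixpoints? If so, are they given by a single calculation?
\end{question}

\end{document}
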